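\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{multirow}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\begin{document}

\title{$\ell$-Read Codes under the Edit Metric: Approaching the Sphere-Packing Bound for Any Number of Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nanopore sequencer observes a $q$-ary sequence of length $n$ through a sliding window of length $\ell$, and the observations suffer insertions, deletions, and substitutions.
We study codes that correct any fixed number $t$ of these edits.
The sphere-packing bound on their redundancy is $t\log_q n$, while the greedy argument gives $2t\log_q n$.
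Codes close to the lower bound were known only when $t$ is small compared with $\ell$.
We prove two bounds that hold for every $t$ and every $q$, up to an additive $O(\log\log n)$.
When each observation is the window itself, redundancy $\big(1+\frac{8}{\ell+2}\big)t\log_q n$ suffices.
Thus the sphere-packing coefficient is asymptotically tight as $\ell$ grows, uniformly in the number of errors.
When each observation is only the composition of the window, redundancy $\big(\frac32+\frac{1}{2(\ell-1)}\big)t\log_q n$ suffices.
The proofs merge many small algebraic codes by a random priority rule and are not constructive.
\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{NA} is a dense and durable storage medium, and nanopore sequencing is an inexpensive way to read it.
A strand is pulled through a pore, and the current measured at each moment depends on the several nucleotides inside.
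The current is noisy and the strand moves unevenly, so measurements can be wrong, repeated, or lost \cite{Mao}.
A code for this device must therefore correct edits, that is, insertions, deletions, and substitutions, in the sequence of measurements.

Two combinatorial models are in use.
In the model of Banerjee \emph{et al.} \cite{BYWY}, the output is the \emph{$\ell$-read vector}, which lists the compositions of the length-$\ell$ windows of the input.
In the model of Xie and Chen \cite{XC}, the output is the \emph{$\ell$-mer vector}, which lists the windows themselves.

For $\ell$-read vectors, earlier work treats one kind of error at a time: a single substitution \cite{BYWY}, several substitutions \cite{SG,BYWY-sub}, a single deletion \cite{BYWY-del}, or tandem duplications \cite{YYS}.
Sun and Ge \cite{SG} characterized the pairs of sequences whose $2$-read vectors are at a given Hamming distance, and constructed codes of minimum distance up to five.
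They proposed larger distances and general read lengths as the next problem.
We take up that problem in the edit metric.

For $\ell$-mer vectors, Xie and Chen \cite{XC} showed that the optimal redundancy for $t$ deletions lies, to first order, between $t\log_q n$ and $2t\log_q n$.
They attained the lower bound for $t\leq\min\{\frac{\ell-1}{2},\frac{\ell+2}{3}\}$ deletions and for $t\leq\min\{\frac{\ell-1}{4},\frac{\ell+2}{6}\}$ edits.
Ye and Ge \cite{YG} studied deletions in the closely related $\ell$-symbol read channel.
The restriction on $t$ matters: $\ell$ is a small constant fixed by the pore, and once $t$ is comparable with $\ell$, the errors can imitate an arbitrary edit of the input.
For ordinary edits, the coefficient $2t$ of Levenshtein \cite{Lev} was recently lowered to $2t-1$ by En Gad \cite{EG1,EG2}.
We know of no earlier bound for either nanopore model that improves on $2t$ by a constant factor for all $t$.

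In this paper, we give such bounds for both models.
For every fixed $q\geq2$, $\ell\geq3$, and $t\geq1$, there are codes correcting $t$ edits with redundancy at most
\begin{align*}
  &\Big(1+\frac{8}{\ell+2}\Big)t\log_q n+O(\log\log n) &&\text{for $\ell$-mer vectors},\\
  &\Big(\frac32+\frac{1}{2(\ell-1)}\Big)t\log_q n+O(\log\log n) &&\text{for $\ell$-read vectors}.
\end{align*}
In the first model, the ratio of the upper to the lower bound thus falls from $2$ to $1+O(1/\ell)$, however large $t$ is.
We do not determine the exact coefficient for a fixed $\ell$, and we do not improve the known bounds for substitutions alone.

In Section \ref{sec:structure}, we describe a sequence by a root and a vector of counters, and we characterize confusable pairs in these terms.
An error either changes one counter or uses up many edits.
We also show that two confusable sequences with the same root have close counter vectors, provided that their counters differ only slightly in every short interval.
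In Section \ref{sec:codes}, this proviso leads to small codes, each confined to a neighborhood of a reference counter vector and protected by only $t$ checksums.
We then merge these codes.
Exponential weights around the reference keep the cost of merging to about $\log_q n/\ell$, up to a constant factor, for each change of a counter.
Section \ref{sec:concl} lists the remaining problems, and Table \ref{tab:result} compares the bounds.

\begin{table}[t]
\renewcommand\arraystretch{1.5}
\caption{Bounds on the coefficient of $\log_q n$ in the optimal redundancy for $t$ edits.}
\centering
\begin{tabular}{cccccc}
\hline\hline
 & Output & Number of Edits & Lower Bound & Upper Bound & Remark\\
\hline
\multirow{2}{*}{Previous Results} & $\ell$-mer vector & $t\leq\min\{\frac{\ell-1}{4},\frac{\ell+2}{6}\}$ & $t$ & $t$ & \cite{XC}\\
 & either & any $t$ & $t$ & $2t$ & sphere packing, greedy\\
\hline
\multirow{2}{*}{Our Results} & $\ell$-mer vector & any $t$ & & $(1+\frac{8}{\ell+2})t$ & Corollary \ref{cor:mer}\\
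 & $\ell$-read vector & any $t$ & & $(\frac32+\frac{1}{2(\ell-1)})t$ & Corollary \ref{cor:read}\\
\hline\hline
\end{tabular}
\label{tab:result}
\end{table}

\section{Preliminaries}

\subsection{Notations}

The integers $q\geq2$, $\ell\geq3$, and $t\geq1$ are fixed, and $n$ is sufficiently large.
Implied constants may depend on $q$, $\ell$, and $t$.
We write $\Sigma_q\triangleq\{0,\ldots,q-1\}$, $[i,j]\triangleq\{i,\ldots,j\}$, and $N\triangleq n+\ell-1$.

A sequence $\bs x$ has length $|\bs x|$ and entries $x[i]$, with the convention that $x[i]=0$ for $i\notin[1,|\bs x|]$.
We write $\bs x[i,j]\triangleq x[i]\cdots x[j]$ and denote concatenation by juxtaposition.
The \emph{weight} of $\bs x$ is its number of nonzero entries.
Its \emph{composition} is the multi-set of its entries, which we identify with the vector $\sum_{i=1}^{|\bs x|}\bs e_{x[i]}\in\mathbb Z^q$, where $\bs e_a$ denotes a unit vector.
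We say that $\bs x$ has \emph{period} $\pi\geq1$ if $x[i]=x[i+\pi]$ for all $i\in[1,|\bs x|-\pi]$.

\subsection{Models and Codes}

\begin{definition}
The \emph{$\ell$-mer vector} of $\bs x\in\Sigma_q^n$ is
\[
  \mathcal W_\ell(\bs x)\triangleq(\bs x[2-\ell,1],\bs x[3-\ell,2],\ldots,\bs x[n,N]).
\]
Replacing each of its $N$ entries by its composition gives the \emph{$\ell$-read vector} $\mathcal R_\ell(\bs x)$.
\end{definition}

In either vector, an entry and the preceding $\ell-1$ symbols of $\bs x$ determine the next symbol of $\bs x$.

\begin{definition}
The \emph{edit distance} $d_E$ between two vectors is the least number of insertions, deletions, and substitutions of entries that turn one into the other.
A set $\mathcal C\subseteq\Sigma_q^n$ is a \emph{$t$-edit $\ell$-read code} if $d_E(\mathcal R_\ell(\bs x),\mathcal R_\ell(\bs x'))>2t$ for all distinct $\bs x,\bs x'\in\mathcal C$.
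A \emph{$t$-edit $\ell$-mer code} is defined in the same way with $\mathcal W_\ell$.
The \emph{redundancy} of $\mathcal C$ is $r(\mathcal C)\triangleq n-\log_q|\mathcal C|$.
\end{definition}

These are exactly the codes that correct $t$ edits in the respective output.
The inserted and substituted entries are arbitrary, so the received vector need not come from any sequence.
Every $t$-edit $\ell$-read code is a $t$-edit $\ell$-mer code.
Since $O(n^{2t})$ vectors lie within distance $2t$ of a given one, a greedy choice gives redundancy $2t\log_q n+O(1)$ in both models.

\subsection{Previous Results}

We use two classical facts.

\begin{lemma}[Fine and Wilf \cite{FW}]\label{lem:FW}
A sequence of length at least $\pi+\pi'-1$ with periods $\pi$ and $\pi'$ has period $\gcd(\pi,\pi')$.
\end{lemma}

\begin{corollary}\label{cor:glue}
Suppose that a prefix and a suffix of $\bs w$ each have a period at most $P$, and that they overlap in at least $2P-1$ positions.
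Then $\bs w$ has a period at most $P$.
\end{corollary}

\begin{IEEEproof}
Let the periods be $\pi$ and $\pi'$, and let $d=\gcd(\pi,\pi')$.
The overlap has period $d$ by Lemma \ref{lem:FW}.
It contains a full period of the prefix and a full period of the suffix, so both have period $d$.
Any two positions at distance $d$ lie together in the prefix or together in the suffix.
\end{IEEEproof}

For $\bs y=(y_0,\ldots,y_{M-1})\in\mathbb Z^M$ and a prime $p>\max\{M,t\}$, let
\[
  \mathrm{Syn}(\bs y)\triangleq\Big(\sum_a a^jy_a\bmod p\Big)_{j\in[1,t]}\in\mathbb F_p^t .
\]

\begin{lemma}[Power-sum checks; see \cite{BC,GS,DA}]\label{lem:syn}
If $\sum_a y_a=\sum_a y'_a$, $\|\bs y-\bs y'\|_1\leq2t$, and $\mathrm{Syn}(\bs y)=\mathrm{Syn}(\bs y')$, then $\bs y=\bs y'$.
\end{lemma}

\begin{IEEEproof}
The positive and negative parts of $\bs y-\bs y'$ are disjoint multi-sets in $\mathbb F_p$ of the same size, which is at most $t$.
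Their first $t$ power sums agree.
By Newton's identities the multi-sets are equal, and hence empty.
\end{IEEEproof}

\section{Characterization of Two Sequences Whose Outputs Are at Edit Distance at Most $2t$}\label{sec:structure}

We treat the two models together.
From now on, we work in one of the following settings.
\begin{itemize}
  \item \emph{Setting (R):} the output is the $\ell$-read vector, and $P=1$.
  \item \emph{Setting (W):} the output is the $\ell$-mer vector, and $P$ is an integer with $1\leq P\leq(\ell+2)/4$.
\end{itemize}
In both settings, let
\begin{equation}\label{eq:param}
  m\triangleq\ell-P,\qquad h\triangleq P+1,\qquad k\triangleq\ell-3P+2=m-2P+2,\qquad M\triangleq N+2t+1 .
\end{equation}
Then $m\geq\max\{2,2P-1\}$ and $2\leq h\leq k+1$.

It is convenient to append $\ell-1$ zeros to every input.
Thus we identify $\Sigma_q^n$ with the set $\mathcal X$ of sequences of length $N$ that end in $0^{\ell-1}$.
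For $i\in[1,N]$, the $i$-th \emph{read} of $\bs x\in\mathcal X$ is the $i$-th entry of its output.
Two sequences in $\mathcal X$, equal or not, are \emph{confusable} if their outputs are at edit distance at most $2t$.

\subsection{Roots and Counters}

Separating a sequence into a fixed part and a vector of lengths is standard for repetition errors \cite{DA}, and related decompositions are used for nanopore channels in \cite{YYS,XC}.
We need the following version.

\begin{definition}
Let $\bs u$ be a sequence of length less than $M$.
A position $i\in[1,|\bs u|]$ is \emph{periodic} if $\bs u[i-m,i]$ has a period at most $P$, and \emph{aperiodic} otherwise.
The \emph{root} $\bs z(\bs u)=(\bs z_1,\bs z_2,\ldots)$ lists the words $\bs u[i-m,i]$ at the aperiodic positions, from left to right.
For $a\in[0,M-1]$, the \emph{counter} $y_a(\bs u)$ is the number of periodic positions preceded by exactly $a$ aperiodic positions.
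Let $\bs y(\bs u)\in\mathbb Z^M$ be the vector of counters.
\end{definition}

In Setting (R), a position is periodic exactly when its window is constant.

\begin{lemma}\label{lem:root}
The following statements are true.
\begin{enumerate}
  \item The pair $(\bs z(\bs u),\bs y(\bs u))$ determines $\bs u$.
  \item If $\bs z(\bs x)=\bs z(\bs x')$, $y_a(\bs x)>0$, and $y_{a'}(\bs x')>0$, then $a=a'$ or $|a-a'|\geq k$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The pair determines which positions are periodic, and it gives the symbol at every aperiodic position.
At a periodic position, the symbol is determined by the word $\bs v$ formed by the preceding $m$ symbols.
Indeed, suppose that $\bs vb$ and $\bs vb'$ have periods $\pi,\pi'\leq P$.
Then $\bs v$ has period $\gcd(\pi,\pi')$ by Lemma \ref{lem:FW}, so $b=v[m+1-\pi]=v[m+1-\pi']=b'$.
This proves the first statement.

For the second, assume by symmetry that $a<a'$.
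After increasing $a$ if necessary, we may assume that $y_j(\bs x)=0$ for $a<j<a'$.
Let $g=a'-a$, and let $i$ be the last position counted by $y_a(\bs x)$.
The aperiodic positions of $\bs x$ numbered $a+1,\ldots,a'$ are then $i+1,\ldots,i+g$.

The word $\bs x[i-m,i]$ has a period at most $P$.
So does $\bs x[i+g-m+1,i+g]$, because it consists of the last $m$ symbols of $\bs z_{a'}$, and in $\bs x'$ the $a'$-th aperiodic position is followed by a periodic one.
If $g<k$, these two words overlap in $m-g\geq2P-1$ positions.
By Corollary \ref{cor:glue}, position $i+1$ of $\bs x$ is then periodic, a contradiction.
\end{IEEEproof}

\subsection{Alignments}

An \emph{alignment} of $\bs x,\bs x'\in\mathcal X$ is a lattice path from $(0,0)$ to $(N,N)$ with steps $(1,0)$, $(0,1)$, and $(1,1)$.
A step \emph{consumes} the next position of $\bs x$, of $\bs x'$, or of both, respectively.
A diagonal step that consumes two positions with equal reads is a \emph{match}, and every other step is an \emph{edit}.
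The \emph{cost} of a part of the path is its number of edits.
For each confusable pair, we fix an alignment of cost at most $2t$.

\begin{definition}
A point $(i,i')$ of the alignment is \emph{synchronized} if $\bs x[i-\ell+2,i]=\bs x'[i'-\ell+2,i']$.
This common word is the \emph{state} at that point.
A \emph{segment} is the part of the alignment between two consecutive synchronized points.
It is \emph{light} if its cost is at most $P$, and \emph{heavy} if its cost is at least $h$.
\end{definition}

Both ends of the alignment are synchronized.
A segment from $(i,i')$ to $(j,j')$ \emph{replaces} $\bs\alpha=\bs x[i+1,j]$ by $\bs\beta=\bs x'[i'+1,j']$.
This replacement preserves the states at both of its ends.
Therefore, the replacements can be applied to $\bs x$ in any order, each of them always starts from the same state, and together they produce $\bs x'$.

The next lemma describes the light segments.
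In Setting (W), it is a form of the observation of Xie and Chen \cite{XC} that short undetectable bursts occur only in periodic patterns.

\begin{lemma}\label{lem:light}
Applying the replacement of a light segment preserves the root, and changes the counter vector by at most the cost of the segment in $\|\cdot\|_1$.
\end{lemma}

\begin{IEEEproof}
Let $\bs v$ be the state at the start of the segment, and assume by symmetry that $|\bs\alpha|\leq|\bs\beta|$.
We claim that $\bs\beta=\bs\gamma\bs\alpha$, where $|\bs\gamma|$ is at most the cost and $\bs v\bs\gamma$ has the same last $m$ symbols as $\bs v$.

A match that starts at a synchronized point consumes equal symbols, so it ends at a synchronized point.
Hence a segment of cost zero is a single match and satisfies the claim, and every other segment begins with an edit.
Suppose now that the cost is positive.
\begin{itemize}
  \item In Setting (W), both ends of every match are synchronized.
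  The segment therefore contains no match, and $|\bs\beta|$ is at most the cost.
  As $P\leq\ell-1$, both $\bs\alpha$ and $\bs\beta$ are suffixes of the final state, so $\bs\beta=\bs\gamma\bs\alpha$ for some $\bs\gamma$.
  If $\bs\gamma$ is nonempty, then $|\bs\alpha|\leq P-1$.
  Since $\bs v\bs\gamma\bs\alpha$ and $\bs v\bs\alpha$ have the same last $\ell-1$ symbols, $\bs v\bs\gamma$ and $\bs v$ have the same last $\ell-1-|\bs\alpha|\geq m$ symbols.

  \item In Setting (R), the first step is the only edit.
  For $\bs u\in\Sigma_q^{\ell-1}$, let $\psi(\bs u)=\sum_{j=1}^{\ell-1}j\bs e_{u[j]}$.
  The composition of a window $\bs w\in\Sigma_q^\ell$ equals
  \[
    \psi(\bs w[1,\ell-1])-\psi(\bs w[2,\ell])+\ell\bs e_{w[\ell]} .
  \]
  Modulo $\ell$, a sum of consecutive reads thus depends only on the initial and final states.
  The reads of $\bs x$ and of $\bs x'$ in the segment therefore have congruent sums, and the matched reads cancel.
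  If the edit were a substitution, it would pair windows $\bs vb$ and $\bs vb'$ with $b\neq b'$, whereas $\bs e_b\not\equiv\bs e_{b'}\pmod\ell$.
  So the edit consumes a single position, whose window has composition $\bs 0$ modulo $\ell$.
  This window is $b^\ell$ for some $b$.
  The edit thus ends at a synchronized point, and the claim holds with $\bs\gamma=b$ and $\bs\alpha$ empty.
\end{itemize}

It remains to consider the effect of inserting a nonempty $\bs\gamma$.
Let $\bs v_0$ consist of the last $m$ symbols of $\bs v$.
The word $\bs v_0\bs\gamma$ begins and ends with $\bs v_0$, so it has period $|\bs\gamma|\leq P$.
The inserted positions are therefore periodic, and every other position keeps its word of length $m+1$.
The root is unchanged, and one counter grows by $|\bs\gamma|$.
\end{IEEEproof}

To compare roots along the alignment, let $A(i)$ and $A'(i)$ be the numbers of aperiodic positions of $\bs x$ and $\bs x'$ in $[1,i]$.
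The \emph{offset} at $(i,i')$ is $A(i)-A'(i')$.
In both settings, the $i$-th read of $\bs x$ determines whether $i$ is periodic, and it determines the weight of $\bs x[i-m,i]$.
Hence a match preserves the offset, while an edit changes it by at most one.

We discard a small set of sequences so that all errors become local.

\begin{definition}
Let $\bs b\triangleq0^\ell(0^m1)^{2t}1$, and let
\[
  L_0\triangleq\ell+|\bs b|\big\lceil2q^{|\bs b|}\ln n\big\rceil,\qquad L\triangleq(2t+1)L_0=O(\log n).
\]
A sequence $\bs x\in\mathcal X$ is \emph{good} if each of its substrings of length $L_0$ contains $\bs b$.
\end{definition}

\begin{lemma}\label{lem:good}
At least $q^n/2$ sequences are good.
Moreover, if $\bs x$ is good and confusable with $\bs x'$, then every run of $L_0$ consecutive matches in their alignment has the following properties.
\begin{enumerate}
  \item It has a synchronized point in its interior.
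  \item If $\bs z(\bs x)=\bs z(\bs x')$, then the offset along it is zero.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
In a uniformly random member of $\mathcal X$, a substring of length $L_0$ contains $\lceil2q^{|\bs b|}\ln n\rceil$ independent uniform words of length $|\bs b|$.
It avoids $\bs b$ with probability at most $n^{-2}$, and the count follows from the union bound.

The positions of $\bs x$ consumed by the run contain a copy of $\bs b$.
The window $0^\ell$ at the start of this copy can be matched only to another window $0^\ell$.
This gives the first property.

For the second, consider the substrings of length $m+1$ of $(0^m1)^{2t}1$.
The last one is $0^{m-1}11$ and has weight two.
All the others have weight one, and $2t$ of them equal $0^m1$.
Since $m\geq2$ and $P\leq m$, neither $0^m1$ nor $0^{m-1}11$ has a period at most $P$.
Hence the run consumes aperiodic positions of $\bs x$ numbered $a-2t,\ldots,a$, where $\bs z_a$ has weight two and $\bs z_{a-2t},\ldots,\bs z_{a-1}$ have weight one.

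Let $\delta$ be the offset along the run, so that $|\delta|\leq2t$.
As the roots are equal, $\bs z_j$ and $\bs z_{j-\delta}$ have the same weight for every $j\in[a-2t,a]$.
Taking $j=a$ excludes $\delta>0$, and taking $j=a+\delta$ excludes $\delta<0$.
\end{IEEEproof}

A part of the alignment that contains no run of $L_0$ matches has at most
\begin{equation}\label{eq:steps}
  2t+(2t+1)(L_0-1)=L-1
\end{equation}
steps.

\subsection{Structure of Confusable Pairs}

Our first structural theorem covers the sequences confusable with $\bs x$ by a small number of balls of counter vectors.

\begin{theorem}\label{thm:cover}
Let $\bs x$ be good.
For each integer $e$ with $0\leq e\leq2t/h$, there is a set $\mathcal H_e(\bs x)$ of at most $n^e(\log n)^{O(1)}$ sequences, such that the following holds.
For every $\bs x'$ confusable with $\bs x$, there exist $e$ and $\bs u\in\mathcal H_e(\bs x)$ with
\[
  \bs z(\bs x')=\bs z(\bs u)\qquad\text{and}\qquad\|\bs y(\bs x')-\bs y(\bs u)\|_1\leq2t-he .
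\]
\end{theorem}

\begin{IEEEproof}
Suppose that the alignment of $\bs x$ and $\bs x'$ has $e$ heavy segments, and let $\bs u$ be obtained from $\bs x$ by applying only their replacements.
The light segments have total cost at most $2t-he$, and they turn $\bs u$ into $\bs x'$.
All intermediate sequences have length at most $N+2t<M$.
Lemma \ref{lem:light} gives the two displayed properties.

Let $\mathcal H_e(\bs x)$ be the set of all $\bs u$ that arise in this way.
By Lemma \ref{lem:good} and (\ref{eq:steps}), a segment has fewer than $L$ steps.
Describe it by its starting position in $\bs x$, its number of steps, the places and directions of its edits, and the reads of $\bs x'$ consumed by these edits.
There are $O(nL^{2t+1})$ descriptions.
Together with $\bs x$, a description determines $\bs\alpha$, the initial state, and all the reads of $\bs x'$ in the segment.
It therefore determines $\bs\beta$.
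Choosing $e$ descriptions gives the bound on $|\mathcal H_e(\bs x)|$.
\end{IEEEproof}

Our second structural theorem concerns pairs with the same root.

\begin{theorem}\label{thm:same-root}
Let $\bs x$ be good and confusable with $\bs x'$, and let $\bs z(\bs x)=\bs z(\bs x')$.
Suppose that
\begin{equation}\label{eq:local}
  \sum_{a\in J}|y_a(\bs x)-y_a(\bs x')|\leq2k\quad\text{for every interval $J\subseteq[0,M-1]$ with $|J|\leq L$}.
\end{equation}
Then $\|\bs y(\bs x)-\bs y(\bs x')\|_1\leq2t$.
\end{theorem}

\begin{IEEEproof}
The offset is zero at both ends of the alignment.
Cut the alignment at all points of offset zero, and call the resulting parts \emph{blocks}.
A step starting at $(i,i')$ contributes $\bs e_{A(i)}$ if it consumes a periodic position of $\bs x$.
It also contributes $-\bs e_{A'(i')}$ if it consumes a periodic position of $\bs x'$.
Let $\bs\Delta_B\in\mathbb Z^M$ be the total contribution of a block $B$.
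Then
\[
  \bs y(\bs x)-\bs y(\bs x')=\sum_B\bs\Delta_B .
\]
We distinguish two kinds of blocks.
\begin{itemize}
  \item Suppose that $\mathrm{cost}(B)<2k$.
  The offset starts and ends at zero, so its absolute value stays below $k$ in $B$.
  If a step consumes two periodic positions, Lemma \ref{lem:root} gives $A(i)=A'(i')$, and the step contributes $\bs 0$.
  In particular, every match contributes $\bs 0$, and every edit contributes a vector of norm at most one.
  Hence $\|\bs\Delta_B\|_1\leq\mathrm{cost}(B)$.

  \item Suppose that $\mathrm{cost}(B)\geq2k$.
  A match at offset zero is a block by itself, so every match in $B$ has nonzero offset.
  By Lemma \ref{lem:good} and (\ref{eq:steps}), $B$ has fewer than $L$ steps.
  Since $A(i)=A'(i')$ at the start of $B$, the vector $\bs\Delta_B$ is supported on an interval $J_B$ of size at most $L$.
  By (\ref{eq:local}),
  \[
    \sum_{a\in J_B}|y_a(\bs x)-y_a(\bs x')|\leq2k\leq\mathrm{cost}(B).
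  \]
\end{itemize}
On the union of the intervals $J_B$, the norm of $\bs y(\bs x)-\bs y(\bs x')$ is at most the total cost of the blocks of the second kind.
Outside this union, only blocks of the first kind contribute, so the norm there is at most their total cost.
The two costs add up to at most $2t$.
\end{IEEEproof}

\begin{remark}\label{rem:shift}
Hypothesis (\ref{eq:local}) cannot be dropped when $t\geq\ell$.
Take $P=1$ and $\bs g_j=0^{\ell-1+j}1$.
Replacing the substring
\[
  \bs g_0\,\bs g_0(\bs g_1\bs g_0)^K\,\bs g_0\qquad\text{by}\qquad\bs g_0\,(\bs g_1\bs g_0)^K\bs g_0\,\bs g_0
\]
deletes $\ell$ reads and inserts $\ell$ reads.
It preserves the root but changes $2K$ counters.
For every fixed $K$, almost all sequences contain such a substring.
Thus it is not enough to protect the root and to add $t$ checksums on the counters.
\end{remark}

\section{Codes Correcting $t$ Edits}\label{sec:codes}

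\subsection{Lower Bound on the Redundancy}

We include the standard sphere-packing argument for completeness; compare \cite{Lev,XC}.

\begin{lemma}\label{lem:lower}
Every $t$-edit $\ell$-mer code $\mathcal C$, and hence every $t$-edit $\ell$-read code, satisfies $r(\mathcal C)\geq t\log_q n-O(1)$.
\end{lemma}

\begin{IEEEproof}
Split $[1,n]$ into intervals of length $\ell+1$, ignoring a remainder.
By Hoeffding's inequality, there is a constant $\rho>0$ such that all but $q^ne^{-\Omega(n)}$ sequences equal $10^{\ell-1}1$ on at least $\rho n$ of these intervals.
For such a sequence, lengthening $t$ of these runs of zeros by one symbol each produces $\Omega(n^t)$ distinct sequences of length $n+t$.
Their $\ell$-mer vectors arise from the original one by $t$ insertions.
Distinct codewords therefore produce disjoint sets, and $|\mathcal C|\leq O(q^{n+t}/n^t)+q^ne^{-\Omega(n)}$.
\end{IEEEproof}

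\subsection{The Auxiliary Codes}

We enforce (\ref{eq:local}) by keeping all counter vectors near a common reference.

\begin{definition}
A vector $\bs\xi\in\mathbb Z^M$ is \emph{sparse} if $\sum_{a\in J}|\xi_a|\leq k$ for every interval $J\subseteq[0,M-1]$ with $|J|\leq L$.
Let
\[
  \lambda\triangleq\frac{1}{2L\,(2M)^{1/(k+1)}},\qquad
  \mu(\bs\xi)\triangleq\Big(\frac{1-\lambda}{1+\lambda}\Big)^M\lambda^{\|\bs\xi\|_1}.
\]
\end{definition}

The function $\mu$ is a probability distribution on $\mathbb Z^M$ with independent coordinates.
By the triangle inequality,
\begin{equation}\label{eq:smooth}
  \mu(\bs\xi')\leq\lambda^{-\|\bs\xi-\bs\xi'\|_1}\mu(\bs\xi).
\end{equation}

\begin{lemma}\label{lem:sparse}
A vector drawn from $\mu$ is sparse with probability at least $1/2$.
\end{lemma}

\begin{IEEEproof}
For $j\geq1$, we have $\Pr(|\xi_a|\geq j)=2\lambda^j/(1+\lambda)\leq(2\lambda)^j$.
If $\bs\xi$ is not sparse, there is a multi-set of $k+1$ indices, lying in an interval of size at most $L$, such that each $|\xi_a|$ is at least the multiplicity of $a$.
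There are at most $ML^{k+1}$ such multi-sets.
The probability is therefore at most $M(2L\lambda)^{k+1}=1/2$.
\end{IEEEproof}

\begin{construction}\label{con:aux}
Fix a prime $p$ with $M<p\leq2M$.
For a root $\bs z$, a reference $\bs c\in\mathbb Z^M$, a syndrome $\bs\sigma\in\mathbb F_p^t$, and a threshold $\theta\in(0,1]$, let $\omega=(\bs z,\bs c,\bs\sigma,\theta)$.
The code $\mathcal C_\omega$ consists of the good sequences $\bs x$ such that
\[
  \bs z(\bs x)=\bs z,\qquad
  \mathrm{Syn}(\bs y(\bs x))=\bs\sigma,\qquad
  \bs y(\bs x)-\bs c\text{ is sparse},\qquad
  \mu(\bs y(\bs x)-\bs c)\geq\theta .
\]
\end{construction}

\begin{lemma}\label{lem:aux}
No two distinct sequences in $\mathcal C_\omega$ are confusable.
\end{lemma}

\begin{IEEEproof}
Let $\bs x,\bs x'\in\mathcal C_\omega$ be confusable.
The vector $\bs y(\bs x)-\bs y(\bs x')$ is a difference of two sparse vectors, so (\ref{eq:local}) holds.
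Theorem \ref{thm:same-root} gives $\|\bs y(\bs x)-\bs y(\bs x')\|_1\leq2t$.
The entries of each counter vector add up to $N-|\bs z|$.
Hence $\bs y(\bs x)=\bs y(\bs x')$ by Lemma \ref{lem:syn}, and $\bs x=\bs x'$ by Lemma \ref{lem:root}.
\end{IEEEproof}

\subsection{Upper Bound on the Redundancy}

Each auxiliary code is tiny.
We merge them by a random priority rule, as in min-wise hashing and correlated rounding \cite{Broder,KT}.
The exponential weights play the same role as in low-diameter graph decompositions \cite{LS,MPX}.

\begin{lemma}\label{lem:merge}
Let $\mathcal G$ be a graph on a finite set $V$, and let $\Gamma(v)$ consist of $v$ and its neighbors.
Let $(I_\omega)_{\omega\in\Omega}$ be a measurable family of independent sets, indexed by a finite measure space $(\Omega,\nu)$.
Suppose that, for every $v\in V$,
\[
  \nu\{\omega:v\in I_\omega\}\geq\tfrac12\qquad\text{and}\qquad\nu\{\omega:I_\omega\cap\Gamma(v)\neq\emptyset\}\leq D .
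\]
Then $\mathcal G$ has an independent set of size at least $|V|/(2D)$.
\end{lemma}

\begin{IEEEproof}
Draw $\omega_1,\omega_2,\ldots$ independently from $\nu/\nu(\Omega)$.
Let $\tau(v)$ be the first index $j$ for which $I_{\omega_j}$ meets $\Gamma(v)$; it is finite almost surely.
Keep $v$ if $v\in I_{\omega_{\tau(v)}}$.
The probability of keeping $v$ is the ratio of the two measures in the statement, so it is at least $1/(2D)$.

If adjacent vertices $v$ and $v'$ were both kept, then $\tau(v)\leq\tau(v')\leq\tau(v)$.
Both would lie in the same independent set, which is impossible.
So the kept set is independent, and its expected size is at least $|V|/(2D)$.
\end{IEEEproof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
In each of the Settings (R) and (W), with $h$ and $k$ as in (\ref{eq:param}), there is a code $\mathcal C\subseteq\Sigma_q^n$ that corrects $t$ edits in the output and satisfies
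\[
  r(\mathcal C)\leq\Big(1+\frac1h+\frac1k-\frac1{hk}\Big)t\log_q n+O(\log\log n).
\]
\end{theorem}

\begin{IEEEproof}
Let $\mathcal G$ be the graph on the good sequences in which distinct confusable sequences are adjacent.
By Lemma \ref{lem:aux}, each $\mathcal C_\omega$ is an independent set.
Only finitely many triples $(\bs z,\bs c,\bs\sigma)$ give a nonempty code for some $\theta$, because sparse vectors are bounded.
Let $\Omega$ be the product of this finite set with $(0,1]$, and let $\nu$ be the product of counting measure and Lebesgue measure.

A good sequence $\bs x$ determines $\bs z$ and $\bs\sigma$.
For each $\bs c$ with $\bs y(\bs x)-\bs c$ sparse, the admissible thresholds have measure $\mu(\bs y(\bs x)-\bs c)$.
By Lemma \ref{lem:sparse},
\begin{equation}\label{eq:mass}
  \tfrac12\leq\nu\{\omega:\bs x\in\mathcal C_\omega\}=\sum_{\bs\xi\text{ sparse}}\mu(\bs\xi)\leq1 .
\end{equation}

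Next we bound the measure of the codes that meet $\Gamma(\bs x)$.
Fix $e$ and $\bs u\in\mathcal H_e(\bs x)$, and put $s=2t-he$.
Let $\mathcal B$ be the set of good sequences $\bs x'$ with $\bs z(\bs x')=\bs z(\bs u)$ and $\|\bs y(\bs x')-\bs y(\bs u)\|_1\leq s$.
By Theorem \ref{thm:cover}, these sets cover $\Gamma(\bs x)$.
We estimate $\nu_{\mathcal B}\triangleq\nu\{\omega:\mathcal C_\omega\cap\mathcal B\neq\emptyset\}$ in two ways.
\begin{itemize}
  \item By Lemma \ref{lem:root}, $|\mathcal B|\leq(2M+1)^s$.
  Hence $\nu_{\mathcal B}\leq(2M+1)^s$ by (\ref{eq:mass}).
  \item If $\mathcal C_\omega$ meets $\mathcal B$, then $\bs z=\bs z(\bs u)$, and (\ref{eq:smooth}) gives $\theta\leq\lambda^{-s}\mu(\bs y(\bs u)-\bs c)$.
  Summing over all syndromes and references,
  \[
    \nu_{\mathcal B}\leq p^t\sum_{\bs c\in\mathbb Z^M}\lambda^{-s}\mu(\bs y(\bs u)-\bs c)=p^t\lambda^{-s}\leq n^{t+s/(k+1)}(\log n)^{O(1)} .
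  \]
\end{itemize}
Summing over $e$ and $\bs u$, we may apply Lemma \ref{lem:merge} with $D=n^\kappa(\log n)^{O(1)}$, where
\[
  \kappa=\max_{\substack{e,s\geq0\\ he+s=2t}}\Big(e+\min\Big\{s,\;t+\frac{s}{k+1}\Big\}\Big).
\]

To evaluate $\kappa$, let $\eta=(1-\frac1h)(1+\frac1k)$.
Since $h\leq k+1$, we have $0\leq\eta\leq1$.
A minimum is at most any weighted average, so
\[
  \min\Big\{s,\;t+\frac{s}{k+1}\Big\}\leq(1-\eta)s+\eta\Big(t+\frac{s}{k+1}\Big)=\eta t+\frac sh .
\]
As $e+s/h=2t/h$, it follows that
\[
  \kappa\leq\frac{2t}{h}+\eta t=\Big(1+\frac1h+\frac1k-\frac1{hk}\Big)t .
\]
By Lemmas \ref{lem:good} and \ref{lem:merge}, $\mathcal G$ has an independent set of size at least $q^n/(4D)$.
This set is the required code.
\end{IEEEproof}

In Setting (R), we have $h=2$ and $k=\ell-1$.
Together with Lemma \ref{lem:lower}, this gives our bound for compositions.

\begin{corollary}\label{cor:read}
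For all fixed $q\geq2$, $\ell\geq3$, and $t\geq1$, the optimal redundancy of $t$-edit $\ell$-read codes lies between $t\log_q n-O(1)$ and
\[
  \Big(\frac32+\frac{1}{2(\ell-1)}\Big)t\log_q n+O(\log\log n).
\]
\end{corollary}

In Setting (W), take $P=\lfloor(\ell+2)/4\rfloor$.
Then both $h$ and $k$ are at least $(\ell+2)/4$, and we obtain the following.

\begin{corollary}\label{cor:mer}
For all fixed $q\geq2$, $\ell\geq3$, and $t\geq1$, the optimal redundancy of $t$-edit $\ell$-mer codes lies between $t\log_q n-O(1)$ and
\[
  \Big(1+\frac{8}{\ell+2}\Big)t\log_q n+O(\log\log n).
\]
\end{corollary}

\begin{remark}
For short windows, it is better to optimize $P$ in Theorem \ref{thm:main} directly.
The coefficient for $\ell$-mer vectors is at most $\frac74t$ for $\ell=3$, at most $\frac{13}{8}t$ for $\ell=5$, and at most $\frac{22}{15}t$ for $\ell=9$.
Corollary \ref{cor:read} also applies to any sequencer whose measurement determines the composition of the window.
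\end{remark}

\section{Conclusion}\label{sec:concl}

We have bounded the redundancy of nanopore codes for any fixed number of edits and every read length $\ell\geq3$.
For $\ell$-mer vectors, the optimal coefficient of $\log_q n$ is within a factor $1+\frac{8}{\ell+2}$ of the sphere-packing bound.
For $\ell$-read vectors, it is within a factor $\frac32+\frac{1}{2(\ell-1)}$.

Three questions remain open.
The first is whether the coefficient equals $t$ for a fixed $\ell$ and all $t$; the shifts in Remark \ref{rem:shift} are one obstacle to our method.
The second is whether the factor $\frac32$ for compositions can be replaced by $1$ as $\ell$ grows.
It arises because two edits of the read vector can already change the root, for example by transposing two adjacent symbols.
The third is to attain these bounds with efficient encoding and decoding.

\end{document}
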